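\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\T}{\mathsf{L}\colon}
\newcommand{\F}{\mathsf{R}\colon}
\newcommand{\ITL}{\mathsf{ITL}}
\newcommand{\CTT}{\mathsf{CTT}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\apart}{\mathrel{\#}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\rn}[1]{[\mathsf{#1}]}
\newcommand{\rL}[1]{[{#1}\mathsf{L}]}
\newcommand{\rR}[1]{[{#1}\mathsf{R}]}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Model Existence for Partly Extensional Theories of Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Muskens proved a model existence theorem, and with it cut-free completeness,
for a theory of types without Extensionality. We extend this theorem to two
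families of logics. The first consists of Muskens' logic with Extensionality
imposed in an arbitrary set of types. The second consists of the eight
versions of Church's type theory that Benzm\"uller, Brown and Kohlhase obtain
by combining $\eta$, $\xi$ and Boolean extensionality. They asked for a
complete cut-free calculus for each of the eight, and the three cases with
Boolean but without functional extensionality appear to have remained open.
For every logic in both families we prove model existence and cut
elimination, with primitive identity in all types as well as with identity
defined in Leibniz's way. No saturation or soundness hypothesis is needed.
\end{abstract}

\section{Introduction}

In each of its relational types $\alpha$, the theory of types may or may not
identify coextensive relations:
\begin{equation}\label{ext}
\forall x_\alpha y_\alpha\,(\forall\vec z\,(x\vec z\leftrightarrow y\vec z)
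\to x=y).
\end{equation}
The two extreme policies are well understood. Takahashi~\cite{tak67} and
Prawitz~\cite{pra68} proved cut elimination for a type theory without
(\ref{ext}), and Andrews~\cite{and71} carried their method over to the syntax
of Church~\cite{chu40}. Muskens~\cite{mus07} gave a simple semantics for an
intensional type logic $\ITL$ in which not even $\lambda$-convertible terms
need have the same intension. His main result, a Model Existence theorem
\cite[Theorem 6]{mus07}, says that a sequent lying outside a sound
provability property is refuted by a countable normal intensional model. At
the other extreme, where (\ref{ext}) holds in all types and the models are
those of Henkin~\cite{hen50}, cut elimination is again due to
Takahashi~\cite{tak68}. Brown~\cite{bro07} and Brown and Smolka~\cite{bs10}
obtained it for extensional type theory with primitive identity.

What about the logics in between? One can put the desired axioms on the left
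of a sequent and appeal to Muskens' theorem, but the resulting calculus is
cut-free in name only. Benzm\"uller, Brown and Kohlhase~\cite{bbk09} have
shown that an extensionality axiom, or indeed any Leibniz equation, simulates
an arbitrary cut in a bounded number of steps. Extensionality and identity
must therefore be built into the rules.

The same authors \cite{bbk04} have classified the models of Church's type
theory by three principles: $\eta$-conversion, the principle $\xi$ that
pointwise identical abstracts are identical, and Boolean extensionality
$\bb$, which is (\ref{ext}) for propositions. The first two together amount
to functional extensionality. They prove model existence for each of the
eight resulting classes, but under a hypothesis of saturation, which for a
sequent calculus comes down to the admissibility of cut \cite{bbk09}. In
\cite{bbk08} they set the goal of a complete cut-free calculus for each
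class. Such calculi are known for five classes, the four without $\bb$ and
the fully extensional one \cite{and71,bbk04b,bbk08,bro07}. We know of none
for the classes $\beta\bb$, $\beta\eta\bb$ and $\beta\xi\bb$.

In this paper model existence, cut-free completeness and cut elimination are
proved for
\begin{enumerate}
\item $\ITL$ with Extensionality in an arbitrary set $S$ of types, and
\item all eight classes of \cite{bbk04}.
\end{enumerate}
Each logic is treated with primitive identity in all types
(Theorem~\ref{main}) and without it (Theorem~\ref{leibniz}). Muskens' logic
is the case $S=\varnothing$ without primitive identity, and his hypothesis
that the provability property be sound is dropped.

Our proofs use the possible values method of Takahashi and Prawitz, in the
form given to it by Brown and Smolka~\cite{bro07,bs10}. From these authors we
take the use of maximal sets of compatible terms as values and the pattern of
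the mating, decomposition and confrontation rules. The additional idea needed
for $\bb$ without $\xi$ is explained in Section~\ref{informal}.
Sections~\ref{terms} and~\ref{models} define terms and models, and
Section~\ref{proofs} gives the calculi. Model Existence is proved in
Section~\ref{modelex}. Section~\ref{defined} shows how to dispense with
primitive identity.

\section{Informal Analysis}\label{informal}

Suppose that we have $\beta$-conversion and $\bb$, but not $\xi$. Let $x$ be
an individual variable and consider two sequents.
\begin{gather}
p,\ q,\ c(\lambda x.rxp)\seq c(\lambda x.rxq)\label{good}\\
c(\lambda x.sx)\seq c(\lambda x.\lnot\lnot sx)\label{bad}
\end{gather}
The first is valid: $p$ and $q$ are the same proposition, and the two
abstracts result from applying $\lambda yx.rxy$ to it. The second is not, as
we shall see. So a calculus must look inside abstracts, but it may not
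replace a formula by an equivalent one if the formula depends on the bound
variable. With primitive identity such dependence cannot be read off from the
syntax, for (\ref{bad}) becomes valid when $s=\lambda x.p$ is assumed.

There is a corresponding difficulty with models. The Takahashi--Prawitz
construction keeps coextensive objects apart by labelling them with terms.
By (\ref{good}), labels must now be sensitive to the truth values of their
closed subformulas. Moreover, application turns open subformulas into closed
ones. Yet a label cannot simply record the values of all its constituents.
These may be of arbitrarily high type, while the domains are built by
induction on types.

Our solution is to compare abstracts on \emph{generic} arguments. In the
calculus these are free variables, and an equation between open terms states
that their $\lambda$-closures are identical. This is the reading of variables
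as indeterminates that is familiar from the theory of $\lambda$-algebras (see
Selinger~\cite{sel02}). Boolean extensionality may be applied to open
formulas once they have been proved not to depend on their variables. On the
semantic side we first build a structure that has values for open terms too,
and so has many propositions. The values of closed terms form a substructure
with just two propositions, and we let the quantifiers range over this
substructure only. Two of its functions may agree on all its elements and
still differ on a generic argument.

\section{Terms}\label{terms}

\emph{Types} are built with $\to$ from finitely many \emph{basic} types and a
further type $o$ of propositions. We write
$\langle\alpha_1\ldots\alpha_n\rangle$ for
$\alpha_1\to\cdots\to\alpha_n\to o$ ($n\geq0$) and call such types
\emph{relational}. The \emph{$\ITL$ types} are generated from the basic types
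by the operation $\langle\alpha_1\ldots\alpha_n\rangle$. A \emph{language} is
a countable set of typed non-logical constants, and each type has denumerably
many variables.

\begin{definition}
A \emph{system} is one of the following.
\begin{enumerate}
\item $\ITL_S$, where $S$ is any set of relational $\ITL$ types. All its
terms have $\ITL$ types. They are built from variables and non-logical
constants by application, abstraction, and the formation of the type $o$
terms $\bot$, $A\subset B$ and $A=B$. Here $A$ and $B$ have the same type,
which is relational in the case of $\subset$.
\item $\CTT_X$, where $X\subseteq\{\eta,\xi,\bb\}$. Its terms are the simply
typed $\lambda$-terms over the non-logical constants and the logical
constants $\lnot_{\langle o\rangle}$, $\lor_{\langle oo\rangle}$,
$\Pi_{\langle\langle\alpha\rangle\rangle}$ and
$=_{\langle\alpha\alpha\rangle}$, for all $\alpha$.
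\end{enumerate}
These are the systems \emph{with identity}. Omitting $=$ gives the systems
\emph{without identity}.
\end{definition}

\noindent Terms of type $o$ are \emph{formulas} and closed formulas are
\emph{sentences}. In $\ITL_S$, as in \cite{mus07}, $\varphi\to\psi$ stands
for $\varphi\subset\psi$ and $\forall x\varphi$ for
$(\lambda x.\bot\to\bot)\subset(\lambda x.\varphi)$. In $\CTT_X$,
$\forall x\varphi$ is $\Pi(\lambda x.\varphi)$. Other connectives have their
usual definitions. \emph{Leibniz identity} $A\approx B$ is
$\forall x(xA\to xB)$, with $x$ not free in $A$ or $B$. Substitution is
written $A\{x:=B\}$.

In $\ITL_S$ no terms are identified, not even alphabetic variants. In
$\CTT_X$, \emph{conversion} means $\alpha\beta\eta$-conversion if $\eta\in X$
and $\alpha\beta$-conversion otherwise, and convertible terms are identified,
except in definitions by recursion on terms. The set $\fv(A)$ of free
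variables of $A$, and the constants occurring in $A$, are then those of its
normal form. An \emph{abstract} is a term that converts to one of the form
$\lambda x.B$. For $A$ of function type, $A^\eta$ is $\lambda x.Ax$ with $x$
new, so that $A^\eta$ is $A$ if $A$ is an abstract. If $\eta\in X$, all terms
of function type are abstracts. If $\eta\notin X$, no term $h\vec A$ with $h$
a variable or constant is an abstract.

\section{Models}\label{models}

A model has pairwise disjoint non-empty domains $D_\alpha$ and a function $I$
that sends each assignment $a$ and term $A$ of type $\alpha$ to an element
$I(a,A)$ of $D_\alpha$, subject to three conditions.
\begin{enumerate}
\item[(I1)] $I(a,x)=a(x)$.
\item[(I2)] $I(a,A)$ depends only on the values of $a$ on $\fv(A)$.
\item[(I3)] $I(a,A\{x:=B\})=I(a[I(a,B)/x],A)$ if $B$ is free for $x$ in $A$.
\end{enumerate}
For closed $A$ we write $I(A)$. The two $0$-place relations are identified
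with the truth values $0$ and $1$.

\begin{definition}\label{itlmodel}
A \emph{model of $\ITL_S$} has in addition a function $E$ that gives each
$d\in D_{\langle\alpha_1\ldots\alpha_n\rangle}$ an \emph{extension}
$E(d)\subseteq D_{\alpha_1}\times\cdots\times D_{\alpha_n}$. It must be
injective on $D_\alpha$ for each $\alpha\in S$, and $V(a,A)=E(I(a,A))$ must
satisfy:
\begin{enumerate}
\item $V(a,\bot)=0$;
\item $V(a,AB)=\{\vec d\mid\langle I(a,B),\vec d\,\rangle\in V(a,A)\}$;
\item $V(a,\lambda x.A)=\{\langle d,\vec d\,\rangle\mid
\vec d\in V(a[d/x],A)\}$;
\item $V(a,A\subset B)=1$ iff $V(a,A)\subseteq V(a,B)$;
\item $V(a,A=B)=1$ iff $I(a,A)=I(a,B)$.
\end{enumerate}
\end{definition}

\begin{definition}\label{cttmodel}
A \emph{model of $\CTT_X$} has, besides $D$ and $I$, application operations
$\cdot\colon D_{\gamma\to\delta}\times D_\gamma\to D_\delta$ and a valuation
$v\colon D_o\to\{0,1\}$. The extension of an element $d$ of relational type
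is $E(d)=\{\langle d_1,\ldots,d_n\rangle\mid v(d\cdot d_1\cdots d_n)=1\}$.
We require:
\begin{enumerate}
\item $I(a,AB)=I(a,A)\cdot I(a,B)$, and $I$ is invariant under conversion;
\item the extensions of $I(\lnot)$, $I(\lor)$, $I(\Pi)$ and $I(=)$ consist,
respectively, of the $d$ with $v(d)=0$, the $\langle d,d'\rangle$ with
$v(d)=1$ or $v(d')=1$, the $d$ with $v(d\cdot d')=1$ for all $d'$, and the
$\langle d,d'\rangle$ with $d=d'$;
\item if $\xi\in X$, then $I(a,\lambda x.A)=I(a,\lambda x.B)$ whenever
$I(a[d/x],A)=I(a[d/x],B)$ for all $d$;
\item if $\bb\in X$, then $v$ is injective.
\end{enumerate}
\end{definition}

\noindent A formula $\varphi$ is \emph{true} under $a$ if
$E(I(a,\varphi))=1$. A model is \emph{normal} if $\approx$ expresses identity
in it. Equivalently, the identity relation on each domain is the extension of
some element. A model is \emph{full} if every relation
$R\subseteq D_{\alpha_1}\times\cdots\times D_{\alpha_n}$ is the extension of
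an element of $D_{\langle\alpha_1\ldots\alpha_n\rangle}$. Full models are
normal, and so are all models of systems with identity.

For systems without identity, the models of $\ITL_\varnothing$ are the
intensional models of \cite{mus07}, and the normal models of the $\CTT_X$
form the eight classes of \cite{bbk04}.

In any model, old or new non-logical constants can be given arbitrary values.
To evaluate a term $A$, replace the constants in question by variables not
occurring in $A$ and assign the desired values to these. By (I2) and (I3) the
choice of variables does not matter, and the result is a model with the same
domains and extensions.

\section{Proof Theory}\label{proofs}

Call a system \emph{generic} if it is $\CTT_X$ with $\xi\notin X$. In a
generic system all terms are \emph{admissible}. In the other systems only
closed terms are.

An \emph{equation} is an expression $A\doteq B$ with $A$ and $B$ admissible
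and of the same type. It is not a term. We identify it with $B\doteq A$, and
with $\pi A\doteq\pi B$ for each type-preserving permutation $\pi$ of the
variables. A \emph{sequent} is a set of admissible formulas and equations,
each signed with $\mathsf L$ (left) or $\mathsf R$ (right), and is also
written with $\seq$ in the usual way. A sequent is \emph{plain} if it consists
of signed sentences. Plain sequents are the ones we want to prove, and the
others are auxiliary.

Write $A^z$ for the result of replacing the variable $z$ in $A$ by a variable
not free in $A$. The equation $A\doteq A^z$ does not depend on which variable
is chosen. Let $\kappa(A)$ be the list of the sequents
\[ \seq A\doteq A^z\qquad(z\in\fv(A)). \]
They say that $A$ does not depend on its variables. For closed $A$ the list
is empty.

\begin{table}[p]
\small
\begin{center}$
\begin{array}{c}\hline\\[-1ex]
\mbox{\emph{All systems}}\\[2ex]
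\dfrac{}{\seq A\doteq A}\ \rn{Ref}\qquad
\dfrac{\seq A_1\doteq B_1\quad\cdots\quad\seq A_n\doteq B_n}
{hA_1\ldots A_n\seq hB_1\ldots B_n}\ \rn{Mat}\\[4ex]
\dfrac{\seq A\doteq P\qquad\seq Q\doteq B}{P\doteq Q\seq A\doteq B}\
\rn{Trans}\qquad
\dfrac{A\vec C,B\vec C\seq\qquad\seq A\vec C,B\vec C}{A\doteq B\seq}\
\rn{Val}\\[4ex]
\mbox{\emph{Systems with identity}}\\[2ex]
\dfrac{A\doteq B\seq\qquad\kappa(A)\qquad\kappa(B)}{A=B\seq}\ \rL{=}\qquad
\dfrac{\seq A\doteq B}{\seq A=B}\ \rR{=}\\[3ex]\hline\\[-1ex]
\ITL_S\\[2ex]
\dfrac{}{\bot\seq}\ \rL{\bot}\qquad
\dfrac{B\vec C\seq\qquad\seq A\vec C}{A\subset B\seq}\ \rL{\subset}\qquad
\dfrac{A\vec c\seq B\vec c}{\seq A\subset B}\ \rR{\subset}\\[4ex]
\dfrac{A\{x:=B\}\vec C\seq}{(\lambda x.A)B\vec C\seq}\ \rL{\lambda}\qquad
\dfrac{\seq A\{x:=B\}\vec C}{\seq(\lambda x.A)B\vec C}\ \rR{\lambda}\\[4ex]
\dfrac{\seq A_1\doteq B_1\quad\cdots\quad\seq A_n\doteq B_n}
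{\seq F\{\vec x:=\vec A\}\doteq F\{\vec x:=\vec B\}}\ \rn{Con}
\quad\mbox{if }\fv(F)=\{x_1,\ldots,x_n\}\\[4ex]
\dfrac{A\vec c\seq B\vec c\qquad B\vec c\seq A\vec c}{\seq A\doteq B}\
\rn{Ext}\quad\mbox{if the type of $A$ is in $S$}\\[3ex]\hline\\[-1ex]
\CTT_X\\[2ex]
\dfrac{\seq\varphi}{\lnot\varphi\seq}\ \rL{\lnot}\quad
\dfrac{\varphi\seq}{\seq\lnot\varphi}\ \rR{\lnot}\quad
\dfrac{\varphi\seq\qquad\psi\seq}{\varphi\lor\psi\seq}\ \rL{\lor}\quad
\dfrac{\seq\varphi,\psi}{\seq\varphi\lor\psi}\ \rR{\lor}\\[4ex]
\dfrac{AC\seq}{\Pi A\seq}\ \rL{\Pi}\quad\mbox{if $C$ is closed}\qquad
\dfrac{\seq Ac}{\seq\Pi A}\ \rR{\Pi}\\[4ex]
\dfrac{\seq A_1\doteq B_1\quad\cdots\quad\seq A_n\doteq B_n}
{\seq hA_1\ldots A_n\doteq hB_1\ldots B_n}\ \rn{Dec}\qquad
\dfrac{AC\doteq BC\seq}{A\doteq B\seq}\ \rn{App}\\[4ex]
\dfrac{\seq Aw\doteq Bw\qquad\seq A\doteq A^\eta\qquad\seq B\doteq B^\eta}
{\seq A\doteq B}\ \rn{Fun}\\[4ex]
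\dfrac{\varphi\seq\psi\qquad\psi\seq\varphi\qquad\kappa(\varphi)\qquad
\kappa(\psi)}{\seq\varphi\doteq\psi}\ \rn{Bool}\quad\mbox{if }\bb\in X
\\[3ex]\hline
\end{array}$
\end{center}
\caption{\label{rules}Gentzen rules, with side formulas suppressed. Here $h$
is a variable or a constant, $n\geq0$, and $c$, $\vec c$ are fresh constants.
In $\rn{Fun}$, $w$ is a fresh constant if $\xi\in X$, and a variable not free
in $A$ or $B$ if $\xi\notin X$.}
\end{table}

The rules are in Table~\ref{rules}. A rule displayed with premises
$\Theta_1,\ldots,\Theta_m$ and conclusion $\Theta$ allows us to infer
$\Gamma\cup\Theta$ from
$\Gamma\cup\Theta_1,\ldots,\Gamma\cup\Theta_m$, for any sequent $\Gamma$.
Fresh constants are distinct non-logical constants not occurring in
$\Gamma\cup\Theta$. In $\CTT_X$ the head $h$ may be a logical constant. A
sequent is \emph{provable} if some finite subset of it can be derived with
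these rules and weakening, possibly with the help of additional constants.

Only the instantiation rules $\rL{\subset}$, $\rL{\Pi}$, $\rn{Val}$ and
$\rn{App}$ call for a term to be invented. Elsewhere the premises are made
from subterms of the conclusion, constants and variables, by renaming,
application, $\beta$-reduction and $\eta$-expansion. As an example,
$\rn{Mat}$, $\rn{Fun}$ and $\rn{Dec}$ reduce (\ref{good}) to instances of
$\rn{Ref}$ and to $p,q\seq p\doteq q$, which follows by $\rn{Bool}$ and
$\rn{Mat}$.

Say that $A\doteq B$ \emph{holds} in a model if
$I(\lambda\vec z.A)=I(\lambda\vec z.B)$, where $\vec z$ lists the variables
free in $A$ or $B$. A model and an assignment \emph{refute} a sequent if all
formulas and equations on its left are true or hold, and none on its right
do. For plain sequents the assignment is irrelevant.

\begin{theorem}[Soundness]\label{sound}
No provable sequent is refuted in a model of the system.
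\end{theorem}
\begin{proof}
We may assume that there are constants of all types. In a non-generic system
$A\doteq B$ holds iff $I(A)=I(B)$. In a generic one, let $\vec z$ be any list
of distinct variables that includes those free in $A$ or $B$, let $\sigma$ be
a substitution, and let $F[\ ]$ be a context, which may bind variables. Then
$F[A\sigma]$ converts to
\[(\lambda y.F[y\,\sigma(z_1)\ldots\sigma(z_n)])(\lambda\vec z.A),\]
with $y$ new, and likewise for $B$. So
$I(\lambda\vec z.A)=I(\lambda\vec z.B)$ implies
$I(a,F[A\sigma])=I(a,F[B\sigma])$ for all $a$. It follows that the choice of
$\vec z$ is immaterial. It also follows that the equations that hold form an
equivalence relation closed under substitution, application and abstraction,
and that $I(a,A)=I(a,B)$ if $A\doteq B$ holds.

There is a partial converse. Let $\sigma_k$ replace the first $k$ free
variables of $A$ by fixed constants. Then $A\sigma_k\doteq A\sigma_{k+1}$ is
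a substitution instance of an equation in $\kappa(A)$. So if the equations in
$\kappa(A)$ hold, then $A\doteq A'$ holds for some closed $A'$. Hence, if the
equations in $\kappa(A)$ and $\kappa(B)$ hold and $I(a,A)=I(a,B)$ for some
$a$, then $A\doteq B$ holds.

We must show that if the conclusion of a rule is refuted, then so is a
premise, for suitable values of the fresh constants. For $\rL{=}$ and
$\rn{Bool}$ this follows from the converse just proved. For $\rn{Fun}$,
suppose that $A\doteq B$ fails while $A\doteq A^\eta$ and $B\doteq B^\eta$
hold. Then $A^\eta\doteq B^\eta$ fails. If $\xi\notin X$, closure under
abstraction shows that $Aw\doteq Bw$ fails. If $\xi\in X$, there is a $d$
with $I(A)\cdot d\neq I(B)\cdot d$, and we give $w$ the value $d$. For
$\rn{Ext}$, let $\vec c$ denote a tuple on which the extensions of $A$ and
$B$ differ. The other rules for equations are sound by the first paragraph
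and (I3). The remaining rules are sound by the truth conditions.
\end{proof}

\section{Model Existence}\label{modelex}

We follow the plan of Smullyan~\cite{smu68} and Muskens~\cite{mus07}. Models
are constructed for sequents that are closed under the rules read upwards,
and other sequents are then extended to such ones.

\begin{definition}\label{hintikka}
A sequent $\Gamma$ is a \emph{Hintikka sequent} if, whenever it includes the
displayed conclusion of an instance of a rule in Table~\ref{rules} for its
system, it includes one of the displayed premises. For a rule with fresh
constants this is required only for some choice of non-logical constants,
which need not be fresh.
\end{definition}

\noindent In particular, a Hintikka sequent never includes the conclusion of
an instance without premises. A sentence is \emph{undecided} by $\Gamma$ if
it belongs to $\Gamma$ with neither sign.

\begin{lemma}[Hintikka Lemma]\label{hl}
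Let $\Gamma$ be a Hintikka sequent of any system, with or without identity,
in a language with constants of all types. Then the set of signed sentences
in $\Gamma$ is refuted by a model of that system. If some sentence is
undecided by $\Gamma$, the model can be taken to be full.
\end{lemma}

\noindent The two families need different constructions, but these share some
notation. Write $A\apart B$ for $\F A\doteq B\in\Gamma$ and $A\sim B$ for
$\T A\doteq B\in\Gamma$. Both relations are symmetric and invariant under
permutations of variables, and $\apart$ is irreflexive by $\rn{Ref}$. Two
formulas are \emph{opposed} if one is in $\Gamma$ with the sign $\mathsf L$
and the other with the sign $\mathsf R$.

Each construction specifies in each type a symmetric relation of
\emph{compatibility} between admissible terms, a set of \emph{candidates},
and a relation of \emph{fitting} between terms and candidates. A
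\emph{clique} is a non-empty set of terms any two of which, distinct or not,
are compatible. A \emph{value} is a pair $d=\langle|d|,\bar d\rangle$ in which
$\bar d$ is a candidate and $|d|$ is maximal among the cliques whose members
all fit $\bar d$. If the members of a clique $U$ all fit $e$, Zorn's Lemma
gives a value $d$ with $U\subseteq|d|$ and $\bar d=e$. We fix one and call it
$[U,e]$. A basic type has a single candidate, which all its admissible terms
fit. We write $\vec C\in|\vec d|$ if $C_i\in|d_i|$ for each $i$.

\begin{proof}[Proof of Lemma~\ref{hl} for $\ITL_S$]
Closed terms $A$ and $B$ of the same type are compatible unless $A\apart B$.
So singletons are cliques. The set $D_\alpha$ of all values of type $\alpha$
is defined by induction on $\alpha$. The candidates of type
$\langle\alpha_1\ldots\alpha_n\rangle$ are the relations
$e\subseteq D_{\alpha_1}\times\cdots\times D_{\alpha_n}$, and $A$ fits $e$
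if, whenever $\vec C\in|\vec d|$,
\[\T A\vec C\in\Gamma\Longrightarrow\vec d\in e\qquad\mbox{and}\qquad
\F A\vec C\in\Gamma\Longrightarrow\vec d\notin e.\]
Put $E(d)=\bar d$ in relational types. We make three observations.

\smallskip
(a) \emph{Each constant $c$ lies in $|d_c|$ for some value $d_c$.} This is
clear in a basic type. In a relational type, let $e$ be the set of those
$\vec d$ for which $\T c\vec B\in\Gamma$ for some $\vec B\in|\vec d|$. If for
such $\vec d$ and $\vec B$ we had $\F c\vec C\in\Gamma$ with
$\vec C\in|\vec d|$, then $\rn{Mat}$ would give $B_i\apart C_i$ for some $i$,
although $|d_i|$ is a clique. So $c$ fits $e$, and we take $d_c=[\{c\},e]$.

(b) \emph{If $\alpha\in S$, then $E$ is injective on $D_\alpha$.} Suppose $A$
and $B$ fit $e$ and $A\apart B$. By $\rn{Ext}$, $A\vec c$ and $B\vec c$ are
opposed for some $\vec c$, so that $\langle d_{c_1},\ldots,d_{c_n}\rangle$
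both is and is not in $e$. Thus any two terms fitting $e$ are compatible. By
maximality, $|d|$ is the set of all terms fitting $\bar d$.

(c) \emph{If $P\sim Q$, $P\in|d|$ and $Q\in|d'|$, then $d=d'$.} In a
relational type, take any tuple of arguments and terms $\vec C$ belonging to
them. By $\rn{Val}$, $P\vec C$ and $Q\vec C$ are in $\Gamma$ with the same
sign, so the tuple is in both or neither of $\bar d$ and $\bar d'$. Hence
$\bar d=\bar d'$, which is trivially so in basic types too. If $A\in|d|$,
$B\in|d'|$ and $A\apart B$, then $\rn{Trans}$ gives $A\apart P$ or
$Q\apart B$, and both are impossible. So $|d|\cup|d'|$ is a clique, and
$d=d'$ by maximality.

\smallskip
Call an occurrence of a subterm in $A$ \emph{detachable} if no variable
occurrence that is free in it is bound in $A$. Call $A$ \emph{compound} if it
is not a variable or a non-logical constant. The \emph{parts} of a compound
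$A$ are its maximal proper detachable occurrences $A_1,\ldots,A_n$, from left
to right. We write $A$ as $F[A_1,\ldots,A_n]$ and call the context $F$ its
\emph{frame}. Every free occurrence of a variable lies within a part. The
parts of $BC$, $B\subset C$ and $B=C$ are $B$ and $C$, while $\bot$ has none.

We define $I(a,A)$ for all $a$ by recursion on the length of $A$. Put
$I(a,x)=a(x)$ and $I(a,c)=d_c$. For compound $A=F[\vec A]$, let $V(a,A)$ be
given by the relevant clause of Definition~\ref{itlmodel}, and put
\[U(a,A)=\{F[\vec B]\mid B_i\in|I(a,A_i)|\mbox{ for all }i\},\qquad
I(a,A)=[U(a,A),V(a,A)].\]
The set $U(a,A)$ is a clique by $\rn{Con}$, but we must show that its members
fit $V(a,A)$. This is proved along with the recursion, together with (I2) and
the following claim. An \emph{$a$-variant} of $A$ is a closed term obtained
from $A$ by replacing zero or more disjoint detachable occurrences, each such
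$A'$ by a member of $|I(a,A')|$.
\begin{equation}\label{variant}
\mbox{Every $a$-variant of $A$ belongs to $|I(a,A)|$.}
\end{equation}
Assume all this for terms shorter than the compound term $A$. We check
fitting by cases, with $B_i\in|I(a,A_i)|$ throughout.
\begin{itemize}
\item $A$ is $\bot$. It fits $0$ by $\rL{\bot}$.
\item $A$ is $A_1A_2$. As $B_1$ fits $V(a,A_1)$ and $B_2\in|I(a,A_2)|$, the
term $B_1B_2$ fits $V(a,A)$.
\item $A$ is $A_1\subset A_2$. Suppose $\T B_1\subset B_2\in\Gamma$ and
$\vec d\in V(a,A_1)$, and choose $\vec C\in|\vec d|$. Then
$\F B_1\vec C\notin\Gamma$, so $\T B_2\vec C\in\Gamma$ and
$\vec d\in V(a,A_2)$. Thus $V(a,A)=1$. If $\F B_1\subset B_2\in\Gamma$, the
values of the constants provided by $\rR{\subset}$ form a tuple in
$V(a,A_1)\setminus V(a,A_2)$, and $V(a,A)=0$.
\item $A$ is $A_1=A_2$. If $\T B_1=B_2\in\Gamma$, then $B_1\sim B_2$ and
$I(a,A_1)=I(a,A_2)$ by (c). If $\F B_1=B_2\in\Gamma$, then $B_1\apart B_2$
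and the two values differ.
\item $A$ is $\lambda x.A_0$. Let $\lambda x.B_0\in U(a,A)$ and $C\in|d|$.
The parts of $A$ are detachable in $A_0$. They do not contain $x$ free, so
they have the same values under $a$ and $a[d/x]$. Hence $B_0\{x:=C\}$ is an
$a[d/x]$-variant of $A_0$, and fits $V(a[d/x],A_0)$ by (\ref{variant}). By
$\rL{\lambda}$ and $\rR{\lambda}$, $\lambda x.B_0$ fits $V(a,A)$.
\end{itemize}
So $I(a,A)$ is defined, and (I2) is inherited from shorter terms. Claim
(\ref{variant}) is obvious for variables and constants, and also if all of
$A$ is replaced. Otherwise each replaced occurrence lies within a part and is
detachable there. The variant is then $F[\vec B]$ with each $B_i$ an
$a$-variant of $A_i$, and so belongs to $U(a,A)$.

We prove (I3) by induction on the length of $A$, for all $a$. Let $a'$ be
$a[I(a,B)/x]$. By (I1) and (I2) we may assume that $A=F[\vec A]$ is compound
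and contains $x$ free. As $B$ is free for $x$, the occurrences $A_i\{x:=B\}$
are detachable in $A\{x:=B\}$, while an occurrence that was not detachable
still contains a variable bound outside it. So $A\{x:=B\}$ has frame $F$ and
parts $A_i\{x:=B\}$, and the induction hypothesis gives
$U(a,A\{x:=B\})=U(a',A)$. It also gives $V(a,A\{x:=B\})=V(a',A)$. When $A$ is
$\lambda y.A_0$ we use here that $y$ is not $x$ and is not free in $B$. The
two values of $I$ therefore coincide.

By (a) the domains are non-empty, and by (b) we have a model of $\ITL_S$. A
sentence is a variant of itself and so fits its truth value. This means that
the signed sentences of $\Gamma$ are refuted. Finally, if $u$ is undecided,
the $\lambda$ rules show that each sentence $(\lambda\vec x.u)\vec C$ is
undecided. So $\lambda\vec x.u$ fits every candidate $e$ of its type, and $e$
is the extension of $[\{\lambda\vec x.u\},e]$.
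\end{proof}

\noindent We turn to $\CTT_X$, where compatibility must take more into
account. For admissible $A$ put
\[\dep(A)=\{z\mid A\apart A^z\}.\]
These are the variables on which $A$ depends according to $\Gamma$. By
irreflexivity, $\dep(A)\subseteq\fv(A)$. Call a term $A$ of function type
\emph{proper} if $A\apart A^\eta$. No abstract is proper.

\begin{definition}\label{compat}
Compatibility $A\parallel B$ between admissible terms of type $\alpha$ is
defined by induction on $\alpha$, as the conjunction of the following.
\begin{enumerate}
\item[(C1)] Not $A\apart B$.
\item[(C2)] $\dep(A)\subseteq\fv(B)$ and $\dep(B)\subseteq\fv(A)$.
\item[(C3)] If $\alpha=o$, then $A$ and $B$ are not opposed.
\item[(C4)] If $\alpha=\gamma\to\delta$ and one of $A$, $B$ is an abstract,
the other is not proper.
\item[(C5)] If $\alpha=\gamma\to\delta$, then $AC\parallel BC'$ whenever
$\{C,C'\}$ is a clique of type $\gamma$.
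\end{enumerate}
\end{definition}

\begin{lemma}\label{comp}
\begin{enumerate}
\item If $h$ is a constant or an admissible variable and $A_i\parallel B_i$
for all $i$, then $h\vec A\parallel h\vec B$. In particular, $\{h\}$ is a
clique.
\item If $A$ and $B$ are of function type, are not proper, and satisfy (C5),
then $A\parallel B$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We use induction on the type of $h\vec A$. Conditions (C1) and (C3) follow
from $\rn{Dec}$ and $\rn{Mat}$, and (C5) from the induction hypothesis. (C4)
holds because both terms are abstracts or neither is. For (C2), let
$z\in\dep(h\vec A)$. If $z$ is $h$, it is free in $h\vec B$. Otherwise
$\rn{Dec}$ gives $A_i\apart A_i^z$ for some $i$, so that
$z\in\dep(A_i)\subseteq\fv(B_i)\subseteq\fv(h\vec B)$. The other inclusion is
symmetric.

2. By part 1 and (C5), $Aw\parallel Bw$ for each constant or admissible
variable $w$ of the right type. Since neither term is proper, $\rn{Fun}$ now
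gives (C1). (C4) is trivial. For (C2), let $z\in\dep(A)$, so that the system
is generic. Then $A\apart A^z$, and $A^z$ is not proper, being the image of
$A$ under a permutation. By $\rn{Fun}$, $Aw\apart A^zw$ for a new variable
$w$. Hence $z\in\dep(Aw)\subseteq\fv(Bw)$, and so $z\in\fv(B)$.
\end{proof}

\noindent The set $W_\alpha$ of all values of type $\alpha$ is defined by
induction. The candidates of type $o$ are $0$ and $1$. A formula $\varphi$
fits $0$ if $\T\varphi\notin\Gamma$, and fits $1$ if
$\F\varphi\notin\Gamma$. The candidates of type $\gamma\to\delta$ are the
functions $e\colon W_\gamma\to W_\delta$, and $A$ fits $e$ if $AC\in|e(d)|$
whenever $d\in W_\gamma$ and $C\in|d|$. A value $d$ is \emph{real} if $|d|$
contains a closed term. By (C2),
\begin{equation}\label{realdep}
\mbox{if $d$ is real and $A\in|d|$, then $\dep(A)=\varnothing$.}
\end{equation}

\begin{lemma}\label{values}
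\begin{enumerate}
\item Every clique is included in $|d|$ for some value $d$.
\item Terms of function type that fit the same candidate satisfy (C5).
\item If some abstract fits $e$, there is exactly one value $d$ such that
$\bar d=e$ and $|d|$ contains an abstract. This value, written $\Lambda(e)$,
contains all abstracts that fit $e$.
\item If $P\sim Q$, $P\in|d|$ and $Q\in|d'|$, then $d=d'$.
\item If $\bb\in X$, a real value $d$ of type $o$ is determined by $\bar d$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By induction on the type we find a candidate fitted by all members of the
clique $U$. Basic types are trivial, and in type $o$ we use (C3). In type
$\gamma\to\delta$, for each $d\in W_\gamma$ the set
$\{AC\mid A\in U,\ C\in|d|\}$ is a clique by (C5). Let $e(d)$ be a value
including it. Then all members of $U$ fit $e$.

2. Let $A$ and $B$ fit $e$. A clique $\{C,C'\}$ is included in some $|d|$,
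and then $AC$ and $BC'$ both lie in the clique $|e(d)|$.

3. The terms that fit $e$ and are not proper form a clique $N$, by part 2 and
Lemma~\ref{comp}.2. By (C4), any clique of terms fitting $e$ that contains an
abstract is included in $N$. So $\langle N,e\rangle$ is the required value.

4. We use induction on the type, and show first that $\bar d=\bar d'$. Basic
types are trivial, and in type $o$ we use $\rn{Val}$. In a function type, take
any argument $d_1$ and any $C\in|d_1|$. Then $PC\sim QC$ by $\rn{App}$, so
$\bar d(d_1)=\bar d'(d_1)$ by the induction hypothesis.

By maximality it now suffices to show that $A\parallel B$ for all $A\in|d|$
and $B\in|d'|$. We know that $A\parallel P$ and $Q\parallel B$, and that all
four terms fit $\bar d$. The latter gives (C3) and (C5), while (C1) follows
by $\rn{Trans}$. By symmetry we need only check one half of each of (C2) and
(C4).

Let $z\in\dep(A)$, and let $\pi$ exchange $z$ with a variable that is not
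free in $A$, $P$ or $Q$. Then $A\apart\pi A$. As $A\apart P$ fails,
$\rn{Trans}$ gives $Q\apart\pi A$. Apply $\rn{Trans}$ again, now to
$\pi P\sim\pi Q$ and $\pi A\apart Q$. As $\pi A\apart\pi P$ fails too, we get
$\pi Q\apart Q$. Thus $z\in\dep(Q)\subseteq\fv(B)$, which proves (C2).

Suppose that $A$ is proper and $B$ is an abstract. From $A\apart A^\eta$ we
get $Q\apart A^\eta$ by $\rn{Trans}$. The abstract $A^\eta$ is not proper,
and neither is $Q$, since $Q\parallel B$. So $\rn{Fun}$ gives $Qw\apart Aw$
for some $w$. But $Qw\parallel Aw$ by part 2 and Lemma~\ref{comp}.1. This
proves (C4).

5. Let $N$ be the set of formulas $\varphi$ that fit $\bar d$ and have
$\dep(\varphi)=\varnothing$. No two of these are opposed, so by $\rn{Bool}$
they satisfy (C1) as well as (C2) and (C3). By (\ref{realdep}),
$|d|\subseteq N$. So $N$ is a clique and $|d|=N$ by maximality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hl} for $\CTT_X$]
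Put $d\cdot d'=\bar d(d')$ for $d$ of function type, and $v(d)=\bar d$ for
$d\in W_o$. Let $D_\alpha$ consist of the real values in $W_\alpha$. These
domains are closed under application. For each non-logical constant $c$
choose a value $d_c$ with $c\in|d_c|$, using Lemmas~\ref{comp}.1
and~\ref{values}.1. It is real, so the domains are non-empty.

Next consider a logical constant $\ell$ of type
$\langle\alpha_1\ldots\alpha_n\rangle$. For $k\leq n$ and
$d_i\in W_{\alpha_i}$, Lemma~\ref{comp}.1 shows that
\[U(d_1,\ldots,d_k)=\{\ell A_1\ldots A_k\mid A_i\in|d_i|\mbox{ for all }i\}\]
is a clique. If $d_1,\ldots,d_n$ are all real, let $t(\vec d)$ be the truth
value that Definition~\ref{cttmodel}.2 prescribes for $\ell$ at $\vec d$,
with $\Pi$ quantifying over real values. We claim that all members of
$U(\vec d)$ fit $t(\vec d)$.
\begin{itemize}
\item For $\lnot$ and $\lor$ this is immediate from their rules, since each
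$A_i$ fits $v(d_i)$.
\item Let $\T\Pi A_1\in\Gamma$. Each real $d$ contains a closed $C$, and then
$\T A_1C\in\Gamma$ and $A_1C\in|d_1\cdot d|$. So $v(d_1\cdot d)=1$ for all
real $d$, and $t(d_1)=1$. If $\F\Pi A_1\in\Gamma$, then $\F A_1c\in\Gamma$
for some $c$, whence $v(d_1\cdot d_c)=0$ and $t(d_1)=0$.
\item Let $\T A_1=A_2\in\Gamma$. By (\ref{realdep}), $\Gamma$ includes no
sequent of $\kappa(A_1)$ or $\kappa(A_2)$. So $A_1\sim A_2$ by $\rL{=}$, and
$d_1=d_2$ by Lemma~\ref{values}.4. If $\F A_1=A_2\in\Gamma$, then
$A_1\apart A_2$ and $d_1\neq d_2$.
\end{itemize}
We now choose values $g(d_1,\ldots,d_k)$ that include $U(d_1,\ldots,d_k)$, by
downward induction on $k$. For $k=n$, take $[U(\vec d),t(\vec d)]$ if all
$d_i$ are real, and use Lemma~\ref{values}.1 otherwise. For $k<n$, the members
of $U(d_1,\ldots,d_k)$ fit the function
$e\colon d\mapsto g(d_1,\ldots,d_k,d)$, and we take $[U(d_1,\ldots,d_k),e]$.
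For $k=0$ this gives a real value $d_\ell$ that contains $\ell$ and has the
prescribed extension over the real domains.

For assignments $a$ into the $W_\alpha$ define $I$ by recursion on terms:
\begin{gather*}
I(a,x)=a(x),\qquad I(a,h)=d_h\ \mbox{ for constants $h$},\\
I(a,AB)=I(a,A)\cdot I(a,B),\qquad
I(a,\lambda x.A)=\Lambda(d\mapsto I(a[d/x],A)).
\end{gather*}
Along with the recursion we prove that
\begin{equation}\label{fund}
A\sigma\in|I(a,A)|\quad\mbox{for each substitution $\sigma$ with
$\sigma(x)\in|a(x)|$ for all $x$.}
\end{equation}
Such substitutions exist, since cliques are non-empty. Only abstraction needs
an argument. If $C\in|d|$, then $((\lambda x.A)\sigma)C$ converts to
$A\sigma'$, where $\sigma'$ is like $\sigma$ but sends $x$ to $C$. This term
lies in $|I(a[d/x],A)|$ by the induction hypothesis. So the abstract
$(\lambda x.A)\sigma$ fits the function in the last clause. By
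Lemma~\ref{values}.3, $I(a,\lambda x.A)$ is defined and (\ref{fund}) holds.

The value of an abstract depends only on the function it defines on the
$W_\alpha$. So the usual inductions give (I2), (I3), and invariance under
$\alpha\beta$-conversion. If $x$ is not free in $A$, the values
$I(a,\lambda x.Ax)$ and $I(a,A)$ have the same second component. When
$\eta\in X$ both contain abstracts, so they are equal by
Lemma~\ref{values}.3.

If all values of $a$ are real, we can take all $\sigma(x)$ in (\ref{fund})
closed, and so $I(a,A)$ is real. Thus $I$, $\cdot$ and $v$ restrict to the
$D_\alpha$, and the restriction satisfies conditions 1 and 2 of
Definition~\ref{cttmodel}. If $\xi\in X$, all values are real and condition 3
follows from the definition of $I$. Condition 4 is Lemma~\ref{values}.5. By
(\ref{fund}) each sentence fits its truth value, so this model refutes the
signed sentences of $\Gamma$.

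Finally, let $u$ be undecided and let
$R\subseteq D_{\alpha_1}\times\cdots\times D_{\alpha_n}$. The set $\{u\}$ is
a clique and $u$ fits both truth values. For
$\vec d\in W_{\alpha_1}\times\cdots\times W_{\alpha_n}$, let $r(\vec d)$ be
$[\{u\},1]$ if $\vec d\in R$ and $[\{u\},0]$ otherwise. For $k<n$ put
$r(d_1,\ldots,d_k)=\Lambda(d\mapsto r(d_1,\ldots,d_k,d))$. By downward
induction this is defined and contains $\lambda x_{k+1}\ldots x_n.u$. For
$k=0$ we obtain a real value with extension $R$.
\end{proof}

\noindent We can now confirm that (\ref{bad}) is refutable in $\CTT_{\{\bb\}}$
and $\CTT_{\{\eta,\bb\}}$. It becomes a Hintikka sequent when the following
four equations are added on its right:
\[\lambda x.sx\doteq\lambda x.\lnot\lnot sx,\qquad sz\doteq\lnot\lnot sz,
\qquad sz\doteq sz',\qquad z\doteq z'.\]
Note also that a Hintikka sequent in the sense of \cite{mus07} becomes one of
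$\ITL_\varnothing$ without identity when $\F A\doteq B$ is added for all
distinct closed $A$ and $B$ of the same type.

From now on ${\mathcal L}$ and ${\mathcal C}$ are disjoint languages, and
${\mathcal C}$ has infinitely many constants of each type.

\begin{definition}
A \emph{provability property} is a set ${\mathcal P}$ of sequents of
${\mathcal L}\cup{\mathcal C}$ that contains the conclusion of an inference
by one of the rules whenever it contains all the premises.
\end{definition}

\begin{lemma}\label{extension}
If ${\mathcal P}$ is a provability property and $\Gamma\notin{\mathcal P}$ is
a sequent of ${\mathcal L}$, then $\Gamma$ is included in a Hintikka sequent
of ${\mathcal L}\cup{\mathcal C}$.
\end{lemma}
\begin{proof}
List the displayed forms of all rule instances, each infinitely often and
with the choice of fresh constants left open. Starting from
$\Gamma_0=\Gamma$, we define sequents $\Gamma_n\notin{\mathcal P}$ that
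contain only finitely many constants from ${\mathcal C}$. If the conclusion
of the $n$th instance is not included in $\Gamma_n$, put
$\Gamma_{n+1}=\Gamma_n$. If it is, choose the fresh constants from
${\mathcal C}$, avoiding those in $\Gamma_n$, and let
$\Theta_1,\ldots,\Theta_m$ be the premises. As $\Gamma_n$ can be inferred
from the $\Gamma_n\cup\Theta_i$, one of these lies outside ${\mathcal P}$.
Let it be $\Gamma_{n+1}$. Displayed conclusions are finite, so
$\bigcup_n\Gamma_n$ is a Hintikka sequent.
\end{proof}

\begin{theorem}[Model Existence]\label{main}
Consider any of the systems $\ITL_S$ and $\CTT_X$ with identity. Let
${\mathcal P}$ be a provability property and $\Gamma$ a plain sequent of
${\mathcal L}$. If $\Gamma\notin{\mathcal P}$, then some countable normal
model of the system refutes $\Gamma$.
\end{theorem}
\begin{proof}
Lemmas~\ref{extension} and~\ref{hl} give a refuting model, which is normal
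because identity is primitive. Regard it as a many-sorted first-order
structure, with an operation for each term, taking the values of its free
variables as arguments, and a predicate for $\vec d\in E(d)$ in each
relational type. This signature is countable. Being a normal model of the
system and refuting $\Gamma$ are expressed in it by sets of first-order
sentences. So a countable elementary substructure is as required.
\end{proof}

\noindent Call a plain sequent \emph{valid} if no normal model of the system
refutes it.

\begin{corollary}[Completeness and Cut Elimination]\label{complete}
In each system with identity the following hold for plain $\Gamma$ and
sentences $\varphi$.
\begin{enumerate}
\item $\Gamma$ is provable iff it is valid.
\item If $\Gamma\cup\{\T\varphi\}$ and $\Gamma\cup\{\F\varphi\}$ are
provable, so is $\Gamma$.
\item If $\Gamma$ is valid, so is some finite subset of it. If not, it is
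refuted by a countable normal model.
\end{enumerate}
\end{corollary}
\begin{proof}
The provable sequents form a provability property. So Theorems~\ref{sound}
and~\ref{main} give 1 and 3. A model that refutes $\Gamma$ refutes one of the
two sequents in 2, so 2 follows from 1.
\end{proof}

\noindent The second half of the Hintikka Lemma yields a stronger form of
completeness for a fragment. Call a type \emph{elementary} if it is basic or
is $\langle\alpha_1\ldots\alpha_n\rangle$ with all $\alpha_i$ basic. Call a
term of $\ITL_S$ \emph{elementary} if $\subset$ and $=$ occur in it only
between terms of elementary type. Constants and abstractions of all types are
allowed, so that ascriptions of propositional attitude can be expressed.

\begin{corollary}[Full Models]\label{full}
For every $S$, a plain sequent of elementary sentences is provable in
$\ITL_S$ iff no full model of $\ITL_S$ refutes it.
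\end{corollary}
\begin{proof}
One direction is Theorem~\ref{sound}. Let $\Gamma$ be unprovable, add a new
constant $u$ of type $o$ to ${\mathcal L}$, and carry out the construction of
Lemma~\ref{extension}. By induction, all terms in $\Gamma_n$ are elementary
and do not contain $u$, and all equations on its left have elementary type.
Indeed, such equations come only from $\rL{=}$. The terms $\vec C$ in
$\rL{\subset}$ and $\rn{Val}$ are therefore closed terms of basic type, that
is, constants of basic type. The other rules introduce no constants except
fresh ones from ${\mathcal C}$, and no $\subset$ or $=$ in a new type. So $u$
stays undecided and Lemma~\ref{hl} gives a full model.
\end{proof}

\noindent When $S$ contains all relational types the full models are standard,
and we get a relational counterpart of the completeness theorem of
\cite{bs10} for the extended first-order fragment. The idea that a single
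undecided sentence can stand for every relation goes back to the three-valued
analysis of cut elimination by Girard~\cite{gir76} and
P\"appinghaus~\cite{pap83}. See Steen~\cite{ste26} for a recent use of it.

\section{Defined Identity}\label{defined}

The calculi of \cite{mus07} and \cite{bbk09} have no primitive identity, and
their sequents contain only sentences. We now obtain calculi of this kind for
all our systems.

Fix a system without identity. A \emph{reading} of the equation $A\doteq B$
is a sentence $(\lambda\vec z.A)\approx(\lambda\vec z.B)$, or its converse,
where $\vec z$ lists the variables free in $A$ or $B$ in some order.

\begin{definition}
The \emph{Leibniz calculus} of the system operates on plain sequents. Its
rules are obtained from Table~\ref{rules} as follows.
\begin{enumerate}
\item Omit $\rn{Trans}$, $\rn{Val}$ and $\rn{App}$.
\item Restrict $\rn{Mat}$, $\rn{Bool}$ and the rules for $\lnot$, $\lor$ and
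$\Pi$ to closed terms.
\item Restrict $\rn{Fun}$ to abstracts $A$ and $B$, and omit its last two
premises.
\item In each remaining instance, replace each equation by any of its
readings.
\end{enumerate}
\end{definition}

\noindent In a normal model an equation holds iff its readings are true, and
the omitted premises of $\rn{Fun}$ always hold for abstracts. So the proof of
Theorem~\ref{sound} shows that the Leibniz calculus is sound for normal
models.

\begin{theorem}\label{leibniz}
Theorem~\ref{main} and Corollary~\ref{complete} hold for each system without
identity, if provability and provability properties refer to its Leibniz
calculus. In particular, each of the eight model classes of \cite{bbk04} has
a sound and complete cut-free sequent calculus.
\end{theorem}
\begin{proof}
Let $\Gamma\notin{\mathcal P}$. The proof of Lemma~\ref{extension} gives a
plain $\Delta\supseteq\Gamma$ that satisfies Definition~\ref{hintikka} for
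the rules of the Leibniz calculus. Form $\Delta^+$ by adding $\F A\doteq B$
whenever some reading of this equation is on the right of $\Delta$. In the
case of $\CTT_X$, also add $\F A\doteq B$ whenever $\fv(A)\neq\fv(B)$ or
exactly one of $A$, $B$ is an abstract. Call the latter equations
\emph{clashes}.

We check that $\Delta^+$ is a Hintikka sequent. It has no equations on its
left and no open formulas. So only rules with a conclusion $\seq A\doteq B$
need attention, and for $\ITL_S$ their conditions are inherited from
$\Delta$. For $\CTT_X$ we argue as follows.
\begin{itemize}
\item $\rn{Ref}$ and $\rn{Dec}$. Only clashes need checking, and $A\doteq A$
is not one. If $h\vec A\doteq h\vec B$ is a clash, its sides differ in their
free variables, so some $A_i\doteq B_i$ is a clash.
\item $\rn{Fun}$. If one side, say $A$, is not an abstract, then
$A\doteq A^\eta$ is a clash. Suppose both are abstracts. If $A\doteq B$ is a
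clash, then the system is generic and $Aw\doteq Bw$ is a clash for a new
variable $w$. If it is not, the condition is inherited from $\Delta$.
\item $\rn{Bool}$. If one side, say $\varphi$, has a free variable $z$, then
$\varphi\doteq\varphi^z$ is a clash. If both sides are closed, the equation
is not a clash and the condition is inherited from $\Delta$.
\end{itemize}
By Lemma~\ref{hl}, some model $M$ of the system refutes $\Delta$. If a
sentence is undecided by $\Delta$, then $M$ is full and hence normal.

Suppose that no sentence is undecided. Then the sentences false in $M$ are
exactly those on the right of $\Delta$. In particular, each false sentence
$\forall x\varphi$ has a false instance $\varphi\{x:=c\}$. We claim that $M$
satisfies
\begin{equation}\label{ax1}
\forall x_\alpha y_\alpha\,(\forall\vec z\,(x\vec z\leftrightarrow y\vec z)
\to x\approx y)
\end{equation}
for each $\alpha\in S$ in the case of $\ITL_S$, and for $\alpha=o$ if
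$\bb\in X$. We also claim that if $\xi\in X$ it satisfies, in all function
types,
\begin{equation}\label{ax2}
\forall xy\,(\forall z\,(xz\approx yz)\to
(\lambda z.xz)\approx(\lambda z.yz)).
\end{equation}
If one of these were false, substituting suitable constants for $x$ and $y$
would make its antecedent true and its consequent false. The consequent would
then be on the right of $\Delta$. So $\Delta$ would include a premise of
$\rn{Ext}$, $\rn{Bool}$ or $\rn{Fun}$ for it. But $M$ cannot refute such a
premise while the antecedent is true.

Now take the quotient of $M$ by the relation that $\approx$ expresses. This
is a normal model of $\ITL_\varnothing$, or of $\CTT_{X\cap\{\eta\}}$, with
the same true sentences as $M$. For $\ITL$ this is
\cite[Proposition 2]{mus07}, and the argument for $\CTT$ is the same (see
also \cite{bbk04}). The relation is an equivalence that respects truth
values, and the predicate $\lambda y.(A\approx A\{x:=y\})$ shows that
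$I(a,A)$ respects it in each variable $x$. So $I$, application and $v$ pass
to the quotient, and invariance under conversion is retained. In a normal
model, (\ref{ax1}) says that $E$ is injective on $D_\alpha$, while
(\ref{ax2}), applied to the values of two abstracts, gives condition 3 of
Definition~\ref{cttmodel}. The quotient is therefore a model of the system.

In both cases a normal model of the system refutes $\Gamma$. Countability and
the statements of Corollary~\ref{complete} follow as before.
\end{proof}

\section{Conclusion}

Model existence for a cut-free calculus does not require an all-or-nothing
decision about Extensionality. In Muskens' logic the decision can be made
separately in each type. In Church's, the principles $\eta$, $\xi$ and $\bb$
can be adopted in any combination. In both, identity of intensions may be
primitive or defined, and the rules for the extensionality principles never
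require a term to be guessed.

We have not treated systems that combine $\beta$-conversion with
extensionality in only some function types. An identity in one of the chosen
types then has consequences under binders in all the others, and we do not
know whether rules as restrictive as ours can capture these.

\end{document}
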